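# Electroweak baryogenesis between strongly broken phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electroweak baryogenesis (EWBG) at a bubble wall between two $SU(2)$ broken phases has so far required a weakly broken false vacuum, $\phi/T\lesssim0.5$. We show that this requirement can be removed. A light pseudoscalar is frozen while a bubble nucleates, but it later forms a long precursor that melts the false-vacuum condensate ahead of the wall. We derive the wall profile, an exact condition for a symmetric layer to form, and the baryon asymmetry in closed form. The exponential suppression in $\phi/T$ is replaced by an energy cost of order $\lambda\phi^4$. An explicit two-step transition with $\phi/T=2$, in which sphalerons are frozen in both phases, reproduces the observed asymmetry with no new CP violation in the present vacuum.

## I. Introduction

The ratio of baryon number to entropy is measured to be [1]
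$$
\eta_B^{\rm obs}\simeq 8.7\times10^{-11}. \tag{1}
$$
Producing it requires baryon number violation, C and CP violation, and a departure from equilibrium [2]. Sphalerons supply the first ingredient in the standard model (SM). However, its electroweak phase transition (PT) is a crossover [3] and its CP violation is too weak.

Extra scalar fields allow a multi-step PT. The asymmetry may then be made in a first step that starts from the symmetric phase [4]. Land and Carlson proposed making it in the second step, between two broken phases [5]. Hammerschmitt, Kripfganz and Schmidt objected that sphalerons are already suppressed in the intermediate phase [6]. Aoki and Shibuya showed that the second step does work if that phase is weakly broken [7]. At $T=100$ GeV they reproduce Eq. (1) for a false-vacuum expectation value $\phi\simeq20$–$50$ GeV, and their inert doublet benchmarks have $\phi/T\simeq0.28$. The upper end of this window is set by the Boltzmann factor of the sphaleron. To our knowledge it has not been raised since.

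In this letter we construct a nucleated wall between broken phases whose baryon yield does not contain that factor. The wall has two length scales. A thin part controls nucleation. A thick part develops only after the bubble has grown, and it restores the symmetry in a layer that moves with the wall.

Several ingredients are known:

- Symmetric cores of topological defects can produce baryons in a broken plasma [8]. The closest work is that of Azzola, Matsedonskyi and Weiler on light-singlet domain walls [9]. Those walls are relics of an earlier discrete symmetry breaking and are not nucleated. The same authors have also considered baryon production behind the wall of an inverse transition [10].
- Biasing sphalerons with a moving angle is the idea of Ref. [11]. It has been applied to axion-like fields at bubble walls [12] and at domain walls [13,14]. The broken-to-broken case of Ref. [14] has $\phi/T\simeq0.16$.
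- The response of a light field to an expanding bubble was studied in Ref. [15], in connection with particle production.

What is new here is the melting of the false vacuum ahead of a nucleated wall, the criterion for it, and a thermal history that realizes it.

Section II introduces the model and the wall. Section III derives the asymmetry, Section IV gives a benchmark, and Section V discusses the scope of the result. The derivations are completed in the appendices. All numbers follow by hand from the displayed equations.

## II. Multi-step electroweak phase transition

The prototypical model contains the Higgs doublet $H$, a CP-odd real scalar $a$, and a singlet order parameter $x$. The second step takes $x$ from $0$ to about $1$. We write $Y=a^2/a_A^2$, where $a_A$ is the value of $a$ in the false vacuum at the nucleation temperature $T_n$. The potential is
$$
V=(\mu^2-DY-Kx)|H|^2+\lambda|H|^4+A_2Y^2-A_1Y+JYx^2+V_S(x), \tag{2}
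$$
and $a$ couples to the Chern–Simons density,
$$
\mathcal L\supset\theta\,\frac{g^2}{32\pi^2}W^b_{\mu\nu}\widetilde W^{b\mu\nu},\qquad \theta=\frac af . \tag{3}
$$
As in Refs. [5,6], we include the SM plasma through thermal masses,
$$
V_T=cT^2|H|^2+(\mu^2-DY-Kx)\frac{T^2}{6}. \tag{4}
$$

With $|H|^2=h^2/2$, the first step leads to a broken phase A with $(h,x,Y)=(\phi,0,1)$ at $T_n$. The second step leads to the present phase B, where the term $JYx^2$ forces $a=0$. We trade $\mu^2,A_1,A_2$ for $\phi$, $a_A$ and a constant $V_a>0$:
$$
\mu^2=D-\lambda\phi^2-cT_n^2,\qquad A_2=V_a+\frac{D^2}{4\lambda},\qquad A_1=2A_2-D\Big(\frac{\phi^2}{2}+\frac{T_n^2}{6}\Big). \tag{5}
$$
The present vacuum $(h,x,Y)=(v,1,0)$ fixes $K=\lambda v^2+\mu^2$.

The mass of $a$ in phase A is $m=\sqrt{8V_a}/a_A$. We take $1/m$ much larger than the critical bubble radius $R_c$. The critical bubble then displaces $a$ only by a fraction of order $(mR_c)^2$, so nucleation occurs at fixed $Y=1$. Once the bubble is large, $a$ relaxes to zero inside it, and this change extends over a distance $1/m$ on both sides of the wall.

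On that scale $h$ and $x$ follow their local minima, and they jump at a thin wall at $z=0$. Let $U_+$ and $U_-$ be the resulting potentials for $a$ in front of the wall ($z>0$) and behind it. Define $\Delta U_+=U_+(Y)-U_+(1)$ and $\Delta U_-=U_-(Y)-U_-(0)$. In front of the wall, Appendix B gives
$$
h^2=\frac D\lambda\,(Y-Y_*)\,\Theta(Y-Y_*),\qquad Y_*=1-\frac{\lambda\phi^2}{D}, \tag{6}
$$
$$
\Delta U_+=V_a(1-Y)^2+\frac{D^2}{4\lambda}(Y_*-Y)^2\,\Theta(Y_*-Y). \tag{7}
$$
We take $D>\lambda\phi^2$, so the condensate melts where $Y$ drops below $Y_*>0$. Behind the wall, at temperature $T_-$,
$$
\frac{dU_-}{dY}=Jx^2-jx-2V_a(1-Y)+bD\,(T_-^2-T_n^2), \tag{8}
$$
where $j=KD/2\lambda$ and $b=c/2\lambda-1/6>0$.

A stationary wall obeys, in its rest frame,
$$
a''(z)=\frac{dU_\pm}{da},\qquad a(-\infty)=0,\qquad a(+\infty)=a_A . \tag{9}
$$
Suppose that $dU_-/dY>0$ on $0\le Y\le1$. We prove in Appendix A that Eq. (9) then has exactly one solution with $0\le a\le a_A$. This solution is monotonic and is stable against fluctuations of $a$. Its value $Y_0$ at the thin wall is the unique root of
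$$
\Delta U_+(Y_0)=\Delta U_-(Y_0). \tag{10}
$$
**The wall carries a symmetric layer, $Y_0<Y_*$, if and only if**
$$
\Delta U_-(Y_*)>r\,\frac{\lambda\phi^4}{4},\qquad r\equiv\frac{4\lambda V_a}{D^2}. \tag{11}
$$
The thickness of the layer is
$$
\ell=\frac2m\int_{\sqrt{Y_0}}^{\sqrt{Y_*}}dy\,\sqrt{\frac{V_a}{\Delta U_+(y^2)}} . \tag{12}
$$

Condition (11) can be met for any $\phi/T_n$. Let $V_S$ be stiff enough to keep $x\simeq1$ behind the wall, and let $T_-\ge T_n$. Equation (8) then gives $dU_-/dY\ge J-j-2V_a$, so it suffices that
$$
J>j+2V_a+\frac{r\lambda\phi^4}{4Y_*}.
$$

Equation (10) does not contain $m$. The phases on the two sides of the thin wall, and hence its velocity $v_w$ and Lorentz factor $\gamma_w$, are therefore independent of $m$. The time that the plasma spends in the layer,
$$
t_\ell=\frac{\ell}{\gamma_wv_w},
$$
can be adjusted freely through $m$.

## III. Sphaleron rates and baryon asymmetry

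Let $\Gamma$ be the Chern–Simons diffusion rate per unit volume. Its lattice value in the symmetric phase is [16]
$$
\Gamma_{\rm sym}=(8.0\pm1.3)\times10^{-7}\,T^4 .
$$
This value applies in the layer, where the only doublet is $H$, with its SM couplings. In a broken phase, the prescription of Ref. [17] used in Ref. [7] keeps the symmetric rate up to $h/T\simeq0.4$. Beyond that point the rate per particle is $2.4\,Te^{-40h/T}$.

For a slowly varying angle, linear response gives [11,18]
$$
\dot n_{CS}=\frac{\Gamma}{2T}\Big(\dot\theta-\sum_i\mu_i\Big).
$$
The sum runs over the twelve fermion doublets, and the baryon density is $n_B=3n_{CS}$. The precursor is smooth, so it conserves entropy. Along the proper time $\tau$ of a fluid element,
$$
\frac{d}{d\tau}\frac{n_B}{s}=\frac{3\Gamma}{2Ts}\frac{d\theta}{d\tau}-\Gamma_B\frac{n_B}{s}. \tag{13}
$$

The washout rate $\Gamma_B$ is largest when the doublets do not share their asymmetry with other species. In that case $\mu_i=3n_{CS}/T^2$, and so $\Gamma_B\le18\,\Gamma/T^3\simeq1.4\times10^{-5}\,T$. Integrating Eq. (13) gives
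$$
\frac{n_B}{s}=\int d\theta\,\frac{3\Gamma}{2Ts}\,\exp\Big(-\int_\tau^\infty\Gamma_B\,d\tau'\Big). \tag{14}
$$

Because $a(z)$ is monotonic, all contributions to Eq. (14) have the same sign. In the layer, $\Gamma/Ts$ does not depend on the temperature, and the exponential lies between $\exp(-18\Gamma t_\ell/T^3)$ and $1$. When washout is small, the layer yields
$$
\boxed{\;\eta_B=d\;\frac{135}{4\pi^2g_*}\,\frac{\Gamma_{\rm sym}}{T^4}\;\frac{a_A}{f}\Big(\sqrt{Y_*}-\sqrt{Y_0}\Big)\;} \tag{15}
$$
Here $d$ is the ratio of the entropy densities before and after the second step. The overall sign is fixed by that of $a_A/f$. The weakly broken edge of the layer adds a contribution of the same sign.

**Equation (15) contains no factor $e^{-40\phi/T}$.** The wall velocity does not appear in it explicitly, and the profile of the thin wall is irrelevant. The derivation requires
$$
mR_c\ll1,\qquad \frac{10^2}{T}\ll t_\ell\ll\frac{7\times10^4}{T},\qquad \frac{\gamma_w}{m}\ll\frac1\beta , \tag{16}
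$$
where $1/\beta$ is the duration of the PT.

The lower limit on $t_\ell$ makes the layer long-lived compared with the magnetic gauge modes, which relax in a time of order $1/g^4T$ [19]. For a fast wall it also makes the layer much thicker than a sphaleron in the plasma frame. The upper limit suppresses washout. The last condition gives the precursor time to form.

## IV. Benchmark results

We now check a complete thermal history. Let $S$ be a scalar of unit charge under a gauged $U(1)_{L_\mu-L_\tau}$, with gauge coupling $g_X$ and vacuum value $w$. Set $x=\sigma^2/w^2$ with $\sigma=\sqrt2|S|$, and $m_X=g_Xw$. Including the $Z'$ loop,
$$
V_S=-E_1x+E_2x^2+E_3x^2\ln x,\qquad E_3=\frac{3m_X^4}{64\pi^2}. \tag{17}
$$
The one-loop thermal potential of the $Z'$ is added to Eq. (4). In this section, energy densities are quoted in units of $10^7\ {\rm GeV}^4$. We choose
$$
\begin{gathered}
\phi=100~{\rm GeV},\quad T_n=50~{\rm GeV},\quad \lambda=0.13,\quad c=0.37,\quad D=2000~{\rm GeV}^2,\\
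V_a=0.8,\quad J=12,\quad g_X=0.15,\quad m_X=500~{\rm GeV}.
\end{gathered}\tag{18}
$$
These values give $\mu^2=-225\ {\rm GeV}^2$, $K=7642\ {\rm GeV}^2$, $Y_*=0.35$, $j=5.88$, $b=1.256$ and $E_3=29.68$. We take $E_1=3.67$, which places the second step at $T_n$. Stationarity of the present vacuum then fixes $E_2=-1.44$.

In phase A the sphaleron rate is $2.4\,Te^{-80}\simeq4\times10^{-35}\,T$, while the Hubble rate is about $10^{-16}\,T$. Sphalerons are completely frozen there.

**First step.** At high temperature $h=x=0$ and $a\ne0$. By Eq. (B2), $h$ turns on at $T\simeq66$ GeV and grows to $\phi$ at $T_n$.

**Second step.** Near $\sigma=0$ the potential is $M^2\sigma^2/2-g_X^3T\sigma^3/6\pi$, with
$$
\frac{M^2w^2}{2}=\frac{m_X^2T^2}{8}-K\Big(\frac{h^2}{2}+\frac{T^2}{6}\Big)-E_1 . \tag{19}
$$
For a potential $M^2\sigma^2/2-\delta\sigma^3$, the bounce action is $S_3=4.85\,M^3/\delta^2$ [20]. Hence
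$$
\frac{S_3}{T}=1.7\times10^3\Big(\frac{M}{g_X^2T}\Big)^3 .
$$
This decreases monotonically on cooling and reaches $140$ at $M\simeq0.5$ GeV, about $0.3$ GeV above the temperature at which $M=0$. The nucleation temperature is therefore insensitive to errors in the action. We find $R_c\sim2\ {\rm GeV}^{-1}$ and $\beta\simeq4\times10^4$ times the Hubble rate, or $1/\beta\simeq5\times10^9\ {\rm GeV}^{-1}$.

At the centre of the bounce $\sigma\simeq37$ GeV. There $g_X\sigma\ll T$, and the quartic terms are at the percent level of the cubic term.

The bubble grows while $a$ is still frozen. At $Y=1$ and $T=T_n$,
$$
\partial_xV=F(x)-7.81+x\,(28.3+59.4\ln x). \tag{20}
$$
Here $F$ is the thermal force from the $Z'$. It decreases monotonically from $F(0)=m_X^2T^2/8\simeq7.81$ and is negligible for $x>0.6$. The last term is negative for $x<0.62$. Beyond the small thermal barrier, the potential therefore falls all the way to a minimum at $x=0.74$.

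**The precursor does not decay early.** Lowering $h$ raises $M^2$ by $K(\phi^2-h^2)/w^2$, according to Eq. (19). The cooling found in Appendix B cancels only $6\%$ of this increase. The change in $JYx^2$ is below $1\%$ of the cubic term. Nucleation inside the precursor is thus no faster than in the ambient phase A, up to a percent-level change in $S_3$. Since $\beta t_\ell\ll1$, it is negligible.

**Wall motion.** Replacing $F(x)$ by $F(0)$ in Eq. (20) still leaves a minimum below the false vacuum, at $x=0.62$. By the criterion of Bödeker and Moore the wall becomes ultrarelativistic, and transition radiation then gives it a finite $\gamma_w$ [21]. We treat $\gamma_w$ as an input.

The vacuum energy released is $15.7$. With $g_*=110.75$, its ratio to the radiation density is $\alpha\simeq0.7$. For a fast detonation in the bag model, the enthalpy jumps by a factor $1+3\alpha$ [22]. With at least $90$ degrees of freedom behind the wall, this gives $T_-\lesssim70$ GeV. The massive $Z'$ decays to leptons in about $1\ {\rm GeV}^{-1}$, so it does not persist into the tail of $a$.

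**The layer.** Behind the wall, Eq. (B3) becomes
$$
x\,(4.33+24Y+59.4\ln x)=4.33+5.88\,Y-2.40\,(T_-/50~{\rm GeV})^2 . \tag{21}
$$
Its solutions, and the corresponding slopes from Eq. (8), are as follows.

| $Y$ | $0$ | $0.15$ | $0.35$ | $1$ |
|---|---|---|---|---|
| $x$ at $T_-=50$ GeV | 0.962 | 0.921 | 0.872 | 0.741 |
| $dU_-/dY$ at $T_-=50$ GeV | 3.84 | 3.41 | 2.95 | 2.23 |
| $x$ at $T_-=70$ GeV | 0.923 | 0.884 | 0.835 | 0.707 |
| $dU_-/dY$ at $T_-=70$ GeV | 3.81 | 3.42 | 3.02 | 2.45 |

The solution $x$ decreases with both $Y$ and $T_-$, so $x\ge0.70$ throughout this range. Then $Jx^2-jx\ge1.76>2V_a$, and $U_-$ is increasing as required.

For $Y\le Y_*$ we have $x\ge0.83$, which gives $\Delta U_-(Y_*)\ge0.72$. Integrating the table gives $\Delta U_-(Y_*)\simeq1.18$. The right side of Eq. (11) is $0.34$, so the layer exists with a margin of about $3.5$.

At either temperature, both sides of Eq. (10) equal $0.59$ at $Y_0=0.163$. It follows that
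$$
\sqrt{Y_*}-\sqrt{Y_0}=0.188,\qquad \ell=\frac{0.50}{m}. \tag{22}
$$
We take $\gamma_wm=10^{-2}$ GeV, so that $t_\ell=2500/T$. All the conditions (16) then hold for $10\lesssim\gamma_w\lesssim10^3$, and washout in the layer is below $4\%$.

**The asymmetry.** With about $100$ degrees of freedom after reheating,
$$
d=(110.75/100)^{1/4}(1+\alpha)^{-3/4}=0.69 .
$$
Equation (15) then gives
$$
\eta_B\simeq3.2\times10^{-9}\,\frac{a_A}{f}. \tag{23}
$$
The observed value is obtained for $f\simeq37\,a_A$. For example, $\gamma_w=100$ corresponds to $m=0.1$ MeV, $a_A=8\times10^7$ GeV and $f\simeq3\times10^9$ GeV.

The weakly broken edge, $h<0.4\,T$, increases Eq. (23) by $11\%$, and cooling in the precursor reduces it by $6\%$. The lattice rate is uncertain by $16\%$. Each of these only rescales $f$.

**Preservation.** Behind the wall $h/T\gtrsim2.9$, and the final reheating temperature is about $59$ GeV. The plasma can become hotter where fluid shells collide. Each shell moves with speed at most $u=3\alpha/(2+3\alpha)=0.51$. A head-on shock multiplies the energy density by a factor $X$, where
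$$
u^2=\frac{3(X-1)^2}{(3+X)(3X+1)} .
$$
This gives $X=3.6$ and a peak temperature of $97$ GeV. Even there $x\simeq0.84$ and $h/T\simeq1.6$, above the lattice preservation criterion $h/T\gtrsim1.33$ [23].

## V. Discussions and conclusion

The objection of Ref. [6] and the window of Ref. [7] both rest on evaluating the sphaleron rate in the bulk of the false vacuum. A wall with a precursor avoids this. Its symmetric layer could not be part of a critical bubble, whose energy would then be at least of order $V_a/m^3$. The separation of scales allows the bubble to nucleate first and acquire the layer afterwards.

The yield in Eq. (15) uses the lattice rate of the symmetric phase. It therefore also avoids the uncertain broken-phase prefactor at small $\phi/T$, which Ref. [7] identifies as its main open problem.

The present vacuum has $a=0$ and preserves the CP symmetry $a\to-a$, so the model generates no new electric dipole moment. The radial mode of $S$ has a mass of about $15$ GeV and a Higgs mixing angle $2Kv/(wm_h^2)\simeq0.07$. The term $JYx^2$ is the operator $a^2|S|^4/\Lambda^2$, with $\Lambda\simeq4\times10^{10}$ GeV in the example above. An additional portal $J_1Yx$ would leave the precursor metastable for $J_1\lesssim4\times10^7\ {\rm GeV}^4$.

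The result has the following limits.

- The wall solution exists for any $\phi/T$, but we have checked a full thermal history only at $\phi/T=2$. At much larger values, the energy required by Eq. (11) can reheat phase B enough to cause washout.
- The mechanism needs the light field $a$. It does not enlarge the window for the top-quark source of Ref. [7] by itself.
- As in Ref. [7], we assume a stationary wall and do not compute its velocity. The potentials are evaluated at leading order.
- We assume that $a_A$ has the same sign throughout the observable universe, as inflation or a tiny linear term can arrange.
- We have not made a full phenomenological study. In particular, quanta of $a$ left by wall collisions must decay invisibly. A decay width far below $m$ does not affect the wall.

In conclusion, EWBG between broken phases does not require active sphalerons in either phase. It is sufficient that a light field satisfy Eqs. (11) and (16) at a metastable precursor, and that the true vacuum stay strongly broken. The asymmetry is then given by Eq. (15). Our benchmark reaches $\phi/T=2$, four times the previous upper value, where the bulk sphaleron rate is smaller by a factor of about $10^{26}$.

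## Appendix A: Wall equation

Multiplying Eq. (9) by $a'$ and using the boundary conditions gives
$$
\tfrac12a'^2=\Delta U_+\quad(z>0),\qquad \tfrac12a'^2=\Delta U_-\quad(z<0). \tag{A1}
$$
Both right sides are positive for $0<a<a_A$, so $a$ is strictly increasing.

The force on $a$ is bounded. Hence $a$ and $a'$ are continuous across the thin wall, up to corrections of order $m$ times its width. This continuity is Eq. (10).

The difference $\Delta U_+-\Delta U_-$ is strictly decreasing in $Y$. It is positive at $Y=0$ and negative at $Y=1$, so it has exactly one root $Y_0$. Starting from this root, Eq. (A1) determines $a(z)$ by quadrature. The end values are reached only as $z\to\pm\infty$, because $\Delta U_\pm$ vanish there quadratically in $a$. This proves existence and uniqueness.

The root lies below $Y_*$ exactly when the difference is negative at $Y_*$. Since
$$
\Delta U_+(Y_*)=V_a\Big(\frac{\lambda\phi^2}{D}\Big)^2=r\,\frac{\lambda\phi^4}{4},
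$$
this is Eq. (11). Integrating $dz=da/\sqrt{2\Delta U_+}$ across the layer gives Eq. (12).

For stability, hold the thin wall fixed and consider the operator $L=-\partial_z^2+d^2U_\pm/da^2$. The function $\psi=a'$ is positive and continuous, and it solves $L\psi=0$ for $z\ne0$. At the origin $\psi'$ drops by
$$
\Delta=\Big(\frac{dU_-}{da}-\frac{dU_+}{da}\Big)_{z=0}>0,
$$
so $L\psi=\Delta\,\delta(z)$. Write an arbitrary fluctuation as $\xi=\psi\chi$. Integration by parts gives
$$
\int\xi L\xi\,dz=\int\psi^2\chi'^2\,dz+\Delta\,\psi(0)\,\chi(0)^2>0 . \tag{A2}
$$
Transverse momentum only adds a positive term, so no fluctuation of $a$ grows.

## Appendix B: Local potentials

Minimizing Eqs. (2) and (4) over $h$ gives
$$
\lambda h^2=\max\big(0,\;Kx+DY-\mu^2-cT^2\big) \tag{B1}
$$
and a contribution $-\lambda h^4/4$ to the potential. At $x=0$ and $T=T_n$, this is Eq. (6). Using Eq. (5), and dropping a constant,
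$$
U_+=A_2(1-Y)^2-\frac{D\phi^2}{2}(1-Y)-\frac{\lambda h^4}{4},
$$
which reduces to Eq. (7).

Behind the wall $h$ and $x$ are stationary, so only the explicit dependence on $Y$ contributes to the slope:
$$
\frac{dU_-}{dY}=2A_2Y-A_1+Jx^2-D\Big(\frac{h^2}{2}+\frac{T_-^2}{6}\Big).
$$
Substituting Eqs. (5) and (B1) gives Eq. (8).

In the bulk of phase A the field $a$ is also stationary. Eliminating $Y$ gives the thermal history,
$$
\Big(\lambda-\frac{D^2}{4A_2}\Big)(h^2-\phi^2)=-\Big(c-\frac{D^2}{12A_2}\Big)(T^2-T_n^2). \tag{B2}
$$

For the potential (17), define $\tilde E_1=E_1-K\mu^2/2\lambda$. Stationarity of the present vacuum reads $2E_2+E_3-K^2/2\lambda=\tilde E_1$. The condition $\partial_xV=0$ on the broken branch is then
$$
x\,\big(\tilde E_1+2JY+2E_3\ln x\big)=\tilde E_1+jY-bKT^2-F(x). \tag{B3}
$$
In the benchmark, $F<10^6\ {\rm GeV}^4$ for $T\le70$ GeV and $x\ge0.7$. It shifts $x$ by at most about $10^{-3}$ and is omitted in Eq. (21). It is kept in the estimate at $97$ GeV. The curvature $\tilde E_1+2JY+2E_3(1+\ln x)$ is positive on this branch and $2Jx>j$. Hence $x$ decreases with both $Y$ and $T$.

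Finally, Eq. (7) treats the precursor as isothermal. Conservation of the entropy and energy fluxes makes $s/T$ constant for $v_w\to1$. Since $s/T\simeq(2\pi^2g_*/45)T^2-ch^2$,
$$
T^2-T_n^2\simeq-\frac{45\,c}{2\pi^2g_*}\,(\phi^2-h^2). \tag{B4}
$$
In the benchmark this lowers $T$ by at most $1.5\%$ and $Y_*$ by $0.014$. These shifts give the two $6\%$ corrections quoted in Section IV.

## References

[1] N. Aghanim et al. (Planck), arXiv:1807.06209.

[2] A. D. Sakharov, JETP Lett. 5, 24 (1967).

[3] K. Kajantie, M. Laine, K. Rummukainen and M. Shaposhnikov, Phys. Rev. Lett. 77, 2887 (1996).

[4] H. H. Patel and M. J. Ramsey-Musolf, arXiv:1212.5652; N. Blinov, J. Kozaczuk, D. E. Morrissey and C. Tamarit, arXiv:1504.05195; S. Inoue, G. Ovanesyan and M. J. Ramsey-Musolf, arXiv:1508.05404.

[5] D. Land and E. D. Carlson, Phys. Lett. B 292, 107 (1992).

[6] A. Hammerschmitt, J. Kripfganz and M. G. Schmidt, Z. Phys. C 64, 105 (1994).

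[7] M. Aoki and H. Shibuya, arXiv:2302.11551.

[8] R. Brandenberger, A.-C. Davis, T. Prokopec and M. Trodden, Phys. Rev. D 53, 4257 (1996).

[9] J. Azzola, O. Matsedonskyi and A. Weiler, arXiv:2412.10495 and arXiv:2604.16603.

[10] J. Azzola, O. Matsedonskyi and A. Weiler, arXiv:2603.20414.

[11] A. G. Cohen and D. B. Kaplan, Nucl. Phys. B 308, 913 (1988); M. Dine, P. Huet, R. Singleton and L. Susskind, Phys. Lett. B 257, 351 (1991).

[12] K. S. Jeong, T. H. Jung and C. S. Shin, arXiv:1811.03294; K. Harigaya and I. R. Wang, arXiv:2309.00587.

[13] M. Vanvlasselaer and W. Yin, arXiv:2604.20762.

[14] Y. Bai, K.-F. Lyu and Y. Zhao, arXiv:2604.27376.

[15] J. Lee, K. Murai, F. Takahashi and W. Yin, arXiv:2402.09501; I. Garcia Garcia, G. R. Kane, J. March-Russell and A. Paolini, arXiv:2608.02729.

[16] M. D'Onofrio, K. Rummukainen and A. Tranberg, Phys. Rev. Lett. 113, 141602 (2014).

[17] J. M. Cline, K. Kainulainen and M. Trott, arXiv:1107.3559.

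[18] G. D. Moore, Nucl. Phys. B 480, 657 (1996).

[19] D. Bödeker, Phys. Lett. B 426, 351 (1998).

[20] M. Dine, R. G. Leigh, P. Huet, A. Linde and D. Linde, Phys. Rev. D 46, 550 (1992).

[21] D. Bödeker and G. D. Moore, arXiv:0903.4099 and arXiv:1703.08215.

[22] J. R. Espinosa, T. Konstandin, J. M. No and G. Servant, arXiv:1004.4187.

[23] J. Annala, K. Rummukainen and T. V. I. Tenkanen, arXiv:2506.04939.
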